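\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\W}{\mathcal W_1}

\title{A Short Proof of the Stability Theorem\\ for Localized Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shin and Sun proved that a matrix in the Sj\"ostrand class, indexed by two
relatively separated subsets of $\R^d$, is bounded below on every $\ell^q$,
$1\le q\le\infty$, as soon as it is bounded below on one of these spaces. We
derive their theorem from one identity and one elementary inequality for the
translates of the weight $r^{|j|}$. The proof needs no cut-off function,
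partition of unity or band approximation, and it treats all exponents at once.
It also yields a localized left inverse and the companion theorems for
synthesis operators and integral operators, the latter with no regularity
assumption on the kernel.
\end{abstract}

%%==================================================================
\section{Introduction}
%%==================================================================

Convolution with a summable sequence acts boundedly on each of the spaces
$\ell^p$, $1\le p\le\infty$. An operator $A$ is called \emph{$\ell^p$-stable}
if there are constants $0<m\le M<\infty$ with
\begin{equation}\label{stable}
 m\|c\|_{\ell^p}\le\|Ac\|\le M\|c\|_{\ell^p}\quad\text{for all } c\in\ell^p,
\end{equation}
where $Ac$ is measured in $\ell^p$ or in $L^p$, according to its nature.
$L^p$-stability is defined in the same way. A convolution is $\ell^p$-stable
exactly when its Fourier series has no real zero, a condition in which $p$ does
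not appear. A matrix that is only dominated by a convolution has no such
symbol. Shin and Sun showed that its stability is nevertheless independent
of~$p$.

\begin{theorem}[{\cite[Theorem 1.2]{SS}}]\label{intro.matrix}
Suppose that $A=(a(j,j'))_{j,j'\in\Z}$ satisfies $|a(j,j')|\le h(j-j')$ with
$h\in\ell^1$. Then $A$ is $\ell^p$-stable either for all $p\in[1,\infty]$ or
for none.
\end{theorem}

The general form of this result, for relatively separated index sets in $\R^d$,
is the main theorem of \cite{SS} and is Theorem~\ref{matrix.thm} below. Our
purpose is to give a simpler proof of it.

With an additional polynomial weight on $h$, the result is due to Aldroubi,
Baskakov and Krishtal \cite{ABK} and to Tessera \cite{Tes}; see also \cite{Sun}.
The closest earlier proofs of the unweighted statement follow Sj\"ostrand's
treatment of Wiener's lemma \cite{Sjo}. One localizes $c$, commutes the
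localization with $A$, and absorbs the error. Shin and Sun use trapezoidal
cut-offs at a large scale $N$ and split $A$ into a band matrix and a tail. They
then need mixed-norm estimates both for the commutators of the band part and for
the tail. Gr\"ochenig, Ortega-Cerd\`a and Romero \cite[Proposition 8.1]{GOR}
allow more general envelopes and avoid the truncation. They expand each
commutator in a partition of unity and run a Schur test on the doubly indexed
family of pieces, treating near and distant pairs separately. Gr\"ochenig,
Pfeuffer and Toft \cite{GPT} extend that argument to exponents below $1$.

Most of the work in these proofs has a single cause. For a compactly supported
cut-off $\psi$, the commutator $A(\psi c)-\psi Ac$ involves values of $c$ at
points where $\psi$ vanishes, and these must be recovered from other cut-offs.
We keep Sj\"ostrand's plan but localize with the weights $w_x(j)=r^{|j-x|}$,
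where $0<r<1$. The difference of two such weights is controlled by the same two
weights:
\[
 |w_x-w_{x-k}|\le(1-r^{|k|})\,(w_x+w_{x-k}).
\]
Commuting $w_x$ with the $k$-th diagonal of $A$ produces exactly this
difference. Hence the numbers $\|w_xc\|_{\ell^p}$ satisfy a convolution
inequality with a small kernel, and it only remains to take the $\ell^q$ norm
in $x$. The whole argument is the proof of Lemma~\ref{key.lem}, whose scalar
case is Theorem~\ref{intro.matrix}.

Slowly varying exponential weights are a classical device, which goes back to
Combes and Thomas \cite{CT} and was applied to the $p$-independence of spectra
by Hempel and Voigt \cite{HV}. In that method the operator is conjugated by the
weight, which for matrices calls for exponential decay of the entries. Here we
never divide by the weight, so a summable envelope suffices. We are not aware of
an earlier proof of Theorem~\ref{intro.matrix} along these lines. Working with
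diagonals and with operator-valued entries is standard since Baskakov \cite{Bas}
and Kurbatov \cite{Kur}.

\bigskip
Shin and Sun also proved the $p$-independence of stability for synthesis
operators and for integral operators, by approximating them with matrices. In
Sections~\ref{synthesis.sec} and~\ref{integral.sec} we obtain both results
directly from Lemma~\ref{key.lem}. Their regularity hypothesis turns out to be
needed for synthesis operators only when the initial exponent is $p=\infty$, and
for integral operators not at all. Apart from the inequalities of Minkowski,
Young and H\"older, and the Hahn--Banach theorem in Corollary~\ref{inverse.cor},
the paper is self-contained.

\bigskip
We close the introduction with some notation. For $k\in\Z^d$, write
$|k|=|k_1|+\dots+|k_d|$ and $Q_k=k+[0,1)^d$. The Wiener amalgam space $\W$
consists of the functions $g$ on $\R^d$ with
$\|g\|_{\W}=\sum_k\sup_{Q_k}|g|<\infty$. For such $g$, let $g^\#(k)$ be the
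supremum of $|g|$ over $k+(-1,1)^d$. This set is covered by $2^d$ of the cubes
$Q_j$, so
\begin{equation}\label{sharp}
 \|g^\#\|_{\ell^1}\le2^d\|g\|_{\W},\qquad
 |g(x-y)|\le g^\#(j-j')\quad\text{for } x\in Q_j,\ y\in Q_{j'}.
\end{equation}
Young's inequality is used only in the form
$\|h*u\|_{\ell^q}\le\|h\|_{\ell^1}\|u\|_{\ell^q}$ on $\Z^d$. The letter $C$
stands for constants that do not depend on the sequence or function being
estimated.

%%==================================================================
\section{$\ell^p$-stability of matrices in the Sj\"ostrand class}
\label{matrix.sec}
%%==================================================================

A set $\Lambda\subset\R^d$ is \emph{relatively separated} if the number of its
points in $Q_j$ is bounded uniformly in $j$. Given two such sets, the
\emph{Sj\"ostrand class} $\CC(\Lambda,\Lambda')$ consists of the matrices
$A=(a(\lambda,\lambda'))_{\lambda\in\Lambda,\lambda'\in\Lambda'}$ with
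\[
 \|A\|_{\CC}=\sum_{k\in\Z^d}\ \sup_{\lambda-\lambda'\in Q_k}
 |a(\lambda,\lambda')|<\infty .
\]
Equivalently, $|a(\lambda,\lambda')|\le g(\lambda-\lambda')$ for some $g\in\W$.

\begin{theorem}[{\cite[Theorem 2.1]{SS}}]\label{matrix.thm}
Let $\Lambda,\Lambda'\subset\R^d$ be relatively separated, let
$A\in\CC(\Lambda,\Lambda')$, and let $1\le p\le\infty$. If $A$ is
$\ell^p$-stable, then it is $\ell^q$-stable for every $1\le q\le\infty$, with
bounds independent of $q$.
\end{theorem}

The next statement contains Wiener's lemma for the Sj\"ostrand class, which is
due to \cite{GKW,Bas,Kur,Sjo} in various settings and appears for all $p$ in
\cite[Corollary 2.4]{SS}. There it is deduced from the case $p=2$. Here it comes
from the same inequality as the theorem.

\begin{corollary}\label{inverse.cor}
An $\ell^p$-stable matrix $A\in\CC(\Lambda,\Lambda')$ has a left inverse in
$\CC(\Lambda',\Lambda)$. In particular, if $A\in\CC(\Lambda,\Lambda)$ is
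invertible on $\ell^p(\Lambda)$, then $A^{-1}\in\CC(\Lambda,\Lambda)$.
\end{corollary}

We first treat matrices indexed by $\Z^d$. Since it costs nothing, we allow the
entries to be operators; on a first reading all the spaces $E_j,F_j$ may be
taken to be $\mathbb C$. For a sequence $c$ whose terms lie in Banach spaces,
$|c|$ denotes the scalar sequence $(\|c(j)\|)_{j\in\Z^d}$, and $\|c\|_q$ is the
$\ell^q$ norm of $|c|$.

\begin{lemma}\label{key.lem}
Let $E_j,F_j$ $(j\in\Z^d)$ be Banach spaces, and let $a(j,j'):E_{j'}\to F_j$ be
linear operators with $\|a(j,j')\|\le h(j-j')$, where $h\in\ell^1(\Z^d)$. For
bounded sequences $c$ with $c(j)\in E_j$, put
$(Ac)(j)=\sum_ka(j,j-k)\,c(j-k)$. Suppose that, for some $1\le p\le\infty$ and
$m>0$, we have $m\|c\|_p\le\|Ac\|_p$ whenever $\|c\|_p<\infty$. Then there is an
$r\in(0,1)$, depending only on $h$ and $m$, such that
\begin{equation}\label{key.eq}
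 \frac m2\Big(\frac{1-r}{1+r}\Big)^{d}\|c\|_q\le\|Ac\|_q\le\|h\|_1\|c\|_q
\end{equation}
whenever $1\le q\le\infty$ and $\|c\|_q<\infty$.
\end{lemma}

\begin{proof}
The upper bound follows from $|Ac|\le h*|c|$. By dominated convergence, we can
fix $r<1$ so close to $1$ that $\kappa(k)=(1-r^{|k|})h(k)$ satisfies
$\|\kappa\|_1\le m/4$. For $x\in\Z^d$, set
\[
 w_x(j)=r^{|j-x|},\qquad u(x)=\|w_xc\|_p,\qquad v(x)=\|w_xAc\|_p .
\]
Since $w_x(x)=1$ and $\|\cdot\|_p\le\|\cdot\|_1$, we have
\begin{equation}\label{sandwich}
 |c|\le u\le w_0*|c|,\qquad v\le w_0*|Ac| .
\end{equation}
In particular, $u$ and $v$ belong to $\ell^q$.

Because $w_x(j)=w_{x-k}(j-k)$,
\[
 \big(A(w_xc)-w_xAc\big)(j)=\sum_ka(j,j-k)\,\big((w_x-w_{x-k})c\big)(j-k).
\]
At every point, the smaller of $w_x$ and $w_{x-k}$ is at least $r^{|k|}$ times
the larger, so
\[
 |w_x-w_{x-k}|\le(1-r^{|k|})(w_x+w_{x-k}).
\]
The hypothesis, applied to $w_xc$, and Minkowski's inequality therefore give
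\begin{equation}\label{main.ineq}
 m\,u(x)\le\|A(w_xc)\|_p\le v(x)+\sum_k\kappa(k)\big(u(x)+u(x-k)\big).
\end{equation}
Taking $\ell^q$ norms in $x$, we get $m\|u\|_q\le\|v\|_q+\frac m2\|u\|_q$. Hence,
by \eqref{sandwich},
\[
 \frac m2\|c\|_q\le\frac m2\|u\|_q\le\|v\|_q\le\|w_0\|_1\|Ac\|_q
 =\Big(\frac{1+r}{1-r}\Big)^{d}\|Ac\|_q . \qedhere
\]
\end{proof}

General index sets are handled by grouping their points into unit cubes.

\begin{proof}[Proof of Theorem~\ref{matrix.thm}]
Let $R\ge1$ bound the number of points of $\Lambda$, and of $\Lambda'$, in any
$Q_j$. Take $E_j=\ell^p(\Lambda'\cap Q_j)$ and $F_j=\ell^p(\Lambda\cap Q_j)$,
an empty set giving the zero space. The block of $A$ from $E_{j'}$ to $F_j$ has
at most $R$ rows and $R$ columns, and by \eqref{sharp} its entries are bounded
by $g^\#(j-j')$. So its norm is at most $Rg^\#(j-j')$.

For a sequence $c$ on $\Lambda$ or $\Lambda'$, let $\|c\|_{p,q}$ be the $\ell^q$
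norm over $j$ of the $\ell^p$ norms of $c$ on the cubes $Q_j$. As a cube
contains at most $R$ indices,
\begin{equation}\label{blocks}
 \|c\|_{p,p}=\|c\|_{\ell^p},\qquad
 R^{-1}\|c\|_{\ell^q}\le\|c\|_{p,q}\le R\|c\|_{\ell^q}.
\end{equation}
By the first relation, Lemma~\ref{key.lem} applies with $h=Rg^\#$. By the
second, its conclusion \eqref{key.eq} is the $\ell^q$-stability of $A$, with an
extra factor $R^2$ in each bound.
\end{proof}

This completes the proof of the main theorem. The rest of the paper records
further consequences of the lemma and its proof.

\begin{proof}[Proof of Corollary~\ref{inverse.cor}]
Keep the notation of the last two proofs, and let $c\in\ell^\infty(\Lambda')$.
By \eqref{main.ineq}, we have $u\le\frac4{3m}v+\rho*u$, where
$\rho=\frac4{3m}\kappa$ satisfies $\|\rho\|_1\le1/3$. Since $u$ is bounded, we
may iterate this inequality. With \eqref{sandwich}, this gives
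\[
 |c|\le G*|Ac|,\qquad G=\frac4{3m}\sum_{n\ge0}\rho^{*n}*w_0 ,
\]
and $G$ is positive and summable. Thus, for $\lambda'\in\Lambda'\cap Q_x$,
\[
 |c(\lambda')|\le\sum_jG(x-j)\sum_{\lambda\in\Lambda\cap Q_j}|(Ac)(\lambda)| .
\]
So $Ac\mapsto c(\lambda')$ is a well-defined linear functional of norm at most
$1$ on a subspace of a weighted $\ell^1(\Lambda)$. The Hahn--Banach theorem
provides numbers $b(\lambda',\lambda)$, with $|b(\lambda',\lambda)|\le G(x-j)$
for $\lambda\in Q_j$, such that
$c(\lambda')=\sum_\lambda b(\lambda',\lambda)(Ac)(\lambda)$ for all bounded $c$.
The matrix $B=(b(\lambda',\lambda))$ satisfies $BA=I$. Finally,
$\lambda'-\lambda\in Q_k$ forces $x-j\in k+\{0,1\}^d$, whence
$\|B\|_\CC\le2^d\|G\|_1$.
\end{proof}

%%==================================================================
\section{Stability of synthesis operators}
\label{synthesis.sec}
%%==================================================================

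Let $\Phi=\{\phi_\lambda\}_{\lambda\in\Lambda}$ be a family of measurable
functions on $\R^d$. Its \emph{synthesis operator} is
$S_\Phi c=\sum_\lambda c(\lambda)\phi_\lambda$. We write
$\omega_\delta(f)(x)=\sup_{\|y\|_\infty\le\delta}|f(x+y)-f(x)|$.

\begin{theorem}\label{synthesis.thm}
Let $\Lambda\subset\R^d$ be relatively separated, and let
$|\phi_\lambda(x)|\le g(x-\lambda)$ with $g\in\W$. Suppose that $S_\Phi$ is
$\ell^p$-stable for some $1\le p\le\infty$. If $p=\infty$, suppose also that
\begin{equation}\label{regular}
 \omega_\delta(\phi_\lambda)(x)\le g_\delta(x-\lambda),\qquad
 \text{where }\lim_{\delta\to0}\|g_\delta\|_{\W}=0 .
\end{equation}
Then $S_\Phi$ is $\ell^q$-stable for every $1\le q\le\infty$.
\end{theorem}

With \eqref{regular} assumed for every $p$, this is \cite[Theorem 3.1]{SS}. The
case of integer shifts of finitely many functions goes back to Jia and Micchelli
\cite{JM}. Some extra hypothesis is necessary when $p=\infty$: the
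characteristic functions of the intervals $[j,j+2^{-|j|})$, $j\in\Z$, have a
synthesis operator that is $\ell^\infty$-stable but not $\ell^1$-stable.

For a function $f$, let $\|f\|_{p,q}$ be the $\ell^q$ norm of the sequence
$(\|f\|_{L^p(Q_j)})_{j\in\Z^d}$. The cubes have measure one, so
\begin{equation}\label{monotone}
 \|f\|_{1,q}\le\|f\|_{p,q}\le\|f\|_{\infty,q},\qquad \|f\|_{q,q}=\|f\|_{L^q}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{synthesis.thm}]
Let $c\in\ell^q(\Lambda)$ and $f=S_\Phi c$, and let $R\ge1$ bound the number of
points of $\Lambda$ in a cube. By \eqref{sharp},
\begin{equation}\label{synthesis.block}
 \sup_{x\in Q_j}\sum_\lambda|c(\lambda)|\,g(x-\lambda)
 \le R\sum_{j'}g^\#(j-j')\,\|c\|_{\ell^p(\Lambda\cap Q_{j'})} .
\end{equation}
Young's inequality and \eqref{blocks} then give
$\|f\|_{\infty,q}\le2^dR^2\|g\|_{\W}\|c\|_{\ell^q}$, which implies the upper
stability bound. Estimate \eqref{synthesis.block} also shows that
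Lemma~\ref{key.lem} applies to $S_\Phi$, with $E_j=\ell^p(\Lambda\cap Q_j)$,
$F_j=L^p(Q_j)$ and $h=Rg^\#$. Hence
\begin{equation}\label{synthesis.mixed}
 \|c\|_{\ell^q}\le C\|f\|_{p,q}.
\end{equation}

If $p<\infty$, then
$\|f\|_{L^p(Q_j)}\le\|f\|_{L^\infty(Q_j)}^{1-1/p}\|f\|_{L^1(Q_j)}^{1/p}$.
H\"older's inequality in $j$ and \eqref{monotone} give
\[
 \|f\|_{p,q}\le\|f\|_{\infty,q}^{1-1/p}\|f\|_{1,q}^{1/p}
 \le C\|c\|_{\ell^q}^{1-1/p}\|f\|_{L^q}^{1/p}.
\]
Together with \eqref{synthesis.mixed}, this yields
$\|c\|_{\ell^q}\le C\|f\|_{L^q}$.

If $p=\infty$, divide $Q_j$ into $n^d$ equal cubes. Comparing $f(x)$ with the
mean of $f$ over the small cube containing $x$, we find
\[
 |f(x)|\le n^d\|f\|_{L^1(Q_j)}+\sum_\lambda|c(\lambda)|\,g_{1/n}(x-\lambda),
 \qquad x\in Q_j .
\]
By \eqref{synthesis.block} with $g_{1/n}$ in place of $g$,
\[
 \|f\|_{\infty,q}\le n^d\|f\|_{L^q}+2^dR^2\|g_{1/n}\|_{\W}\|c\|_{\ell^q}.
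\]
Insert this in \eqref{synthesis.mixed}, and take $n$ large enough to absorb the
last term.
\end{proof}

%%==================================================================
\section{$L^p$-stability of integral operators}
\label{integral.sec}
%%==================================================================

Finally, let $Tf(x)=\int_{\R^d}K(x,y)f(y)\,dy$ be an integral operator with a
measurable kernel, and let $I$ be the identity.

\begin{theorem}\label{integral.thm}
Suppose that $|K(x,y)|\le g(x-y)$ with $g\in\W$. If $I+T$ is $L^p$-stable for
some $1\le p\le\infty$, then it is $L^q$-stable for every $1\le q\le\infty$.
\end{theorem}

In \cite[Theorem 4.1]{SS} the kernel is also required to satisfy a H\"older
condition, and the exponent is moved from $p$ to $q$ in small steps; see
\cite{RSS} for weighted spaces. We use instead the familiar fact that $T$
improves local integrability.

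\begin{proof}[Proof of Theorem~\ref{integral.thm}]
By \eqref{sharp},
$\|Tf\|_{L^\infty(Q_j)}\le\sum_{j'}g^\#(j-j')\|f\|_{L^1(Q_{j'})}$. Therefore
\begin{equation}\label{smoothing}
 \|Tf\|_{\infty,q}\le C\|f\|_{1,q},
\end{equation}
and $T$ is bounded on $L^q$ by \eqref{monotone}. The same estimate shows that
Lemma~\ref{key.lem} applies to $I+T$, with $E_j=F_j=L^p(Q_j)$ and
$h=g^\#+\chi_{\{0\}}$. So
\begin{equation}\label{integral.mixed}
 \|F\|_{p,q}\le C\|(I+T)F\|_{p,q}\quad\text{whenever }\|F\|_{p,q}<\infty .
\end{equation}

Let $f\in L^q$ and $f_1=(I+T)f$. By \eqref{smoothing} and \eqref{monotone}, we
may take $F=Tf$ in \eqref{integral.mixed}. Since $(I+T)Tf=Tf_1$, we obtain
\[
 \|Tf\|_{1,q}\le\|Tf\|_{p,q}\le C\|Tf_1\|_{p,q}\le C\|f_1\|_{L^q}.
\]
As $f=f_1-Tf$, it follows that $\|f\|_{1,q}\le C\|f_1\|_{L^q}$. One more use of
\eqref{smoothing} gives
\[
 \|f\|_{L^q}\le\|f_1\|_{L^q}+\|Tf\|_{\infty,q}
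 \le\|f_1\|_{L^q}+C\|f\|_{1,q}\le C\|f_1\|_{L^q}. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABK} A. Aldroubi, A. Baskakov and I. Krishtal, Slanted matrices,
Banach frames, and sampling, \emph{J. Funct. Anal.} 255 (2008), 1667--1691.

\bibitem{Bas} A. G. Baskakov, Wiener's theorem and the asymptotic estimates of
the elements of inverse matrices, \emph{Funct. Anal. Appl.} 24 (1990), 222--224.

\bibitem{CT} J. M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions
for multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} 34 (1973),
251--270.

\bibitem{GKW} I. Gohberg, M. A. Kaashoek and H. J. Woerdeman, The band method
for positive and strictly contractive extension problems: an alternative version
and new applications, \emph{Integral Equations Operator Theory} 12 (1989),
343--382.

\bibitem{GOR} K. Gr\"ochenig, J. Ortega-Cerd\`a and J. L. Romero, Deformation of
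Gabor systems, \emph{Adv. Math.} 277 (2015), 388--425; arXiv:1311.3861.

\bibitem{GPT} K. Gr\"ochenig, C. Pfeuffer and J. Toft, Spectral invariance of
quasi-Banach algebras of matrices and pseudodifferential operators,
arXiv:2211.13934.

\bibitem{HV} R. Hempel and J. Voigt, The spectrum of a Schr\"odinger operator in
$L_p(\R^\nu)$ is $p$-independent, \emph{Comm. Math. Phys.} 104 (1986), 243--250.

\bibitem{JM} R.-Q. Jia and C. A. Micchelli, Using the refinement equations for
the construction of pre-wavelets II: powers of two, in \emph{Curves and
Surfaces}, Academic Press, 1991, 209--246.

\bibitem{Kur} V. G. Kurbatov, Algebras of difference and integral operators,
\emph{Funct. Anal. Appl.} 24 (1990), 156--158.

\bibitem{RSS} K. S. Rim, C. E. Shin and Q. Sun, Stability of localized integral
operators on weighted $L^p$ spaces, arXiv:1107.1818.

\bibitem{SS} C. E. Shin and Q. Sun, Stability of localized operators,
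\emph{J. Funct. Anal.} 256 (2009), 2417--2439; arXiv:0811.1612.

\bibitem{Sjo} J. Sj\"ostrand, Wiener type algebras of pseudodifferential
operators, \emph{S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles,
1994--1995}, \'Ecole Polytechnique, Palaiseau, Exp.~IV.

\bibitem{Sun} Q. Sun, Stability criterion for convolution-dominated infinite
matrices, \emph{Proc. Amer. Math. Soc.} 138 (2010), 3933--3943.

\bibitem{Tes} R. Tessera, Left inverses of matrices with polynomial decay,
\emph{J. Funct. Anal.} 259 (2010), 2793--2813.

\end{thebibliography}

\end{document}
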